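\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}}
\numberwithin{equation}{section}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\R{\mathbb R}
\def\Der{\mathrm{Der}}
\def\Hom{\mathrm{Hom}}
\def\hot{\mathbin{\widehat\otimes}}

\begin{document}

\title{A converse to the formality theorem and curvature on the Hochschild complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Hochschild cochain complex of a finitely generated commutative algebra over a field of characteristic zero is $L_\infty$-formal only if the algebra is smooth. Together with Kontsevich's theorem, this makes formality a criterion of smoothness. The main ingredient is a nilpotence theorem for the Hochschild complex twisted by a curvature term. The same method applies to string topology. For a formal simply connected closed manifold, the dg Lie algebra which computes the loop bracket is formal if and only if the manifold is rationally a product of odd spheres.
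\end{abstract}

\section{Introduction}

The Hochschild cochains of an algebra $A$ form a differential graded Lie algebra $\g(A)$, which governs the deformations of $A$. Kontsevich \cite{K} proved that for functions on a manifold this dg Lie algebra is formal, that is, quasi-isomorphic to its own cohomology. The theorem holds for every smooth commutative algebra over a field of characteristic zero, see Dolgushev, Tamarkin and Tsygan \cite{DTT}. It is natural to ask which singular algebras share this property.

For the Hochschild--Kostant--Rosenberg theorem the analogous question has been answered. Avramov and Vigu\'e-Poirrier \cite{AV}, and Avramov and Iyengar \cite{AI}, showed that suitable vanishing of Hochschild homology or cohomology forces smoothness. These results do not decide formality. They show that the cohomology of a singular algebra is large, but a dg Lie algebra with large cohomology can still be formal. Frønsdal and Kontsevich \cite{FK} studied the Hochschild cohomology and deformations of singular curves. Filip \cite{Fi} showed that one consequence of formality, the quantization of all Poisson structures, survives on singular affine toric varieties. On the noncommutative side, Bordemann, Elchinger, Gutt and Makhlouf \cite{BEGM} disproved formality for free algebras and for certain enveloping algebras by computing obstructions. We know of no earlier result which decides the formality of $\g(A)$ for arbitrary singularities. We show that it always fails.

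\begin{theorem}\label{A}
Let $A$ be a finitely generated commutative algebra over a field $k$ of characteristic zero. Then $\g(A)$ is $L_\infty$-formal if and only if $A$ is smooth over $k$.
\end{theorem}

The algebra need not be reduced or a complete intersection, and its singularities need not be isolated.

The proof does not compute $HH^*(A)$. We take a function $w\in A$ and a parameter $t$ of degree two, and twist the Hochschild complex by the curvature $tw$. This gives two ideals of $A$. The ideal $I_1(w)$ consists of the values on $w$ of all derivations. The ideal $I_\infty(w)$ consists of those $g$ for which some $gt^N$ is a coboundary in the twisted complex. In section~\ref{curv} we show that formality forces $I_1(w)=I_\infty(w)$. In section~\ref{nil} we show that $I_\infty(w)$ can vanish only on the closure of the set where $dw$ is zero in the Zariski cotangent space. At a singular point, derivations do not span the Zariski tangent space. So for a suitable $w$ the first ideal vanishes at that point and the second does not.

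The same mechanism works for dg algebras. Let $M$ be a simply connected closed manifold, and let $\g(M)$ be the Hochschild dg Lie algebra of its de Rham algebra. Its cohomology is the real homology of the free loop space $LM$, with the loop bracket of Chas and Sullivan \cite{FT}.

\begin{theorem}\label{B}
Let $M$ be a simply connected closed manifold.

I. If $M$ is a formal space, then $\g(M)$ is $L_\infty$-formal if and only if $H^*(M;\R)$ is an exterior algebra on generators of odd degree.

II. If the Hurewicz map $\pi_n(M)\otimes\R\to H_n(M;\R)$ is nonzero for some even $n$, then $\g(M)$ is not $L_\infty$-formal.
\end{theorem}

Thus $\g(M)$ is not formal for even spheres, for any such $M$ with $b_2(M)>0$, or for connected sums of two or more copies of $S^n\times S^n$, $n\geq2$. Part I is a Lie counterpart of the theorem of Dupont and Vigu\'e-Poirrier \cite{DV} on the formality of the space $LM$. Our notion differs from the formality in equivariant string topology studied in \cite{CHV}, which compares a chain model for $M$ with the chain model built from its cohomology ring.

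Two questions remain outside these theorems. We do not decide the case of a non-formal manifold whose spherical classes all have odd degree. Also, as in \cite{K}, the algebra $\g(A)$ includes the cochains with no arguments. They are essential in the proof, and we make no claim about the subalgebra obtained by leaving them out.

\section{Definitions}\label{def}

Throughout, $k$ is a field of characteristic zero. Algebras are unital and commutative in the graded sense, differentials have degree $+1$, and modules are regarded as symmetric bimodules. In Theorem~\ref{A} the algebra is concentrated in degree zero.

For a dg algebra $A$ and a dg module $N$, the Hochschild complex is
$$
C(A,N)=\prod_{n\geq0}\Hom_k(A^{\otimes n},N).
$$
A map of internal degree $q$ with $n$ arguments has degree $n+q$. The differential $\delta$ is the sum of the Hochschild differential and the internal one. We write $x_n$ for the component of a cochain $x$ with $n$ arguments.

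The Gerstenhaber bracket makes $\g(A)=C(A,A)[1]$ a dg Lie algebra. We denote its cohomology by $\h(A)=HH^*(A)[1]$. Two cochains with no arguments have zero bracket, and in general
\begin{equation}\label{br}
[x,y]_0=\pm x_1(y_0)\pm y_1(x_0).
\end{equation}
If $A$ is concentrated in degree zero, then $\g(A)$ lives in degrees $\geq-1$, and
$$
\h(A)^{-1}=\g(A)^{-1}=A,\qquad \h(A)^0=\Der(A).
$$

\begin{definition}
A dg Lie algebra $\g$ with cohomology $\h$ is {\it $L_\infty$-formal}, or simply {\it formal}, if there is an $L_\infty$ quasi-isomorphism $G=(G_n)_{n\geq1}:\g\to\h$. Here $\h$ carries the induced bracket and the zero differential.
\end{definition}

This is equivalent to the existence of a chain of quasi-isomorphisms of dg Lie algebras between $\g$ and $\h$. The component $G_n$ has degree $1-n$. After composing with an automorphism of $\h$, we always assume that $G_1$ induces the identity on cohomology.

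Let $t_1,\dots,t_r$ be homogeneous parameters which commute in the graded sense. For a graded space $V$, let $V\hot R$ be the graded space whose elements of degree $j$ are the formal series $\sum v_It^I$ with all terms of degree $j$. For $V=k$ this is a ring $R$. We write $R_+$ for its ideal of series without constant term.

We use the following standard property of $L_\infty$-morphisms, see \cite[Sections 4 and 8]{K}.

\begin{lemma}\label{twist}
Let $G:\g\to\h$ be an $L_\infty$-morphism, where $\h$ has zero differential. Let $W\in\g\hot R_+$ be a solution of the Maurer--Cartan equation. Put
$$
W'=\sum_{n\geq1}\frac1{n!}G_n(W,\dots,W),\qquad
G_W(x)=\sum_{n\geq0}\frac1{n!}G_{n+1}(W,\dots,W,x).
$$
Then $W'$ solves the Maurer--Cartan equation in $\h\hot R_+$, and $G_W$ is an $R$-linear chain map
$$
(\g\hot R,\ d+[W,-])\longrightarrow(\h\hot R,\ [W',-]).
$$
\end{lemma}

\section{Hochschild complex with curvature}\label{curv}

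\begin{definition}
A {\it curvature} on $A$ is a cocycle $W\in A\hot R_+$ of degree two.
\end{definition}

Regard $W$ as a cochain with no arguments. Since $A$ is commutative, $\delta W=0$, and also $[W,W]=0$. So $W$ solves the Maurer--Cartan equation in $\g(A)\hot R_+$.

For a dg module $N$ we set
$$
E_W(N)=\bigl(C(A,N)\hot R,\ D\bigr),\qquad D=\delta-\iota_W,
$$
where $\iota_W$ inserts $W$ in all possible places, with Koszul signs. This is the Hochschild complex of a curved algebra, as used for Landau--Ginzburg models \cite{CT,PP}. Up to the usual signs, $E_W(A)$ is the twisted complex $(\g(A)\hot R,\ d+[W,-])$.

For example, let $A$ be concentrated in degree zero and $W=tw$, where $w\in A$ and $t$ has degree two. Then $E_W(N)=C(A,N)[t]$, and for a cochain $f$ with $n$ arguments
$$
(\iota_Wf)(a_1,\dots,a_{n-1})=t\sum_{i=0}^{n-1}(-1)^if(a_1,\dots,a_i,w,a_{i+1},\dots,a_{n-1}).
$$
With Gerstenhaber's conventions, $df+[W,f]=(-1)^{n-1}Df$ when $N=A$. In this case $D$ is linear over $A[t]$.

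Three properties follow directly from the definition.

(a) The functor $N\mapsto E_W(N)$ is exact.

(b) Both $\delta$ and $\iota_W$ are derivations of the cup product. Hence $E_W(A/J)$ is a dg $R$-algebra for every dg ideal $J$. Every cocycle of $A\hot R$ defines a cocycle in it.

(c) If $X:A\to N$ is a derivation commuting with the differentials, then $DX=\pm X(W)$.

Property (c) produces coboundaries in quotients of $A$. The next lemma brings them back to $A$.

\begin{lemma}\label{prod}
Let $J\subset J_1,\dots,J_n$ be dg ideals of $A$ with $J_1\cdots J_n\subset J$. Let $\rho_1,\dots,\rho_n\in A\hot R$ be cocycles such that $\rho_i$ is a coboundary in $E_W(A/J_i)$. Then $\rho_1\cdots\rho_n$ is a coboundary in $E_W(A/J)$.
\end{lemma}

\begin{proof}
By (a), the element $\rho_i$ is cohomologous in $E_W(A/J)$ to a cocycle $\alpha_i\in E_W(J_i/J)$. By (b), the product $\rho_1\cdots\rho_n$ is cohomologous to $\alpha_1\cup\dots\cup\alpha_n$. This cochain takes values in the image of $J_1\cdots J_n$ in $A/J$, so it is zero.
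\end{proof}

For the rest of this section $A$ is concentrated in degree zero. For $w\in A$ we write $E_w=E_{tw}$ and define the ideals
\begin{align*}
I_1(w)&=\{X(w):X\in\Der(A)\},\\
I_\infty(w)&=\{g\in A: gt^N\text{ is a coboundary in }E_w(A)\text{ for some }N\geq1\}.
\end{align*}
By (c), $I_1(w)\subset I_\infty(w)$.

\begin{proposition}\label{equal}
If $\g(A)$ is formal, then $I_1(w)=I_\infty(w)$ for every $w\in A$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{twist} to $W=tw$. Elements of $A$ have degree $-1$ in $\g(A)$, so the value of $G_n$ on $n$ of them has degree $1-2n$. It vanishes for $n\geq2$, because $\h(A)$ lives in degrees $\geq-1$. Therefore $W'=tw$, and $G_W(g)=g$ for all $g\in A$.

Suppose that $gt^N$ is a coboundary in $E_w(A)$, with $N\geq1$. Applying $G_W$, we get
$$
gt^N=\Bigl[tw,\ \sum_j h_jt^j\Bigr]
$$
for some homogeneous $h_j\in\h(A)$. The coefficient of $t^N$ gives $g=[w,h_{N-1}]$, where $h_{N-1}\in\h(A)^0=\Der(A)$. Hence $g=\pm h_{N-1}(w)\in I_1(w)$.
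\end{proof}

\section{Nilpotence of the curvature parameter}\label{nil}

In this section $A$ is a finitely generated $k$-algebra concentrated in degree zero, and $\Omega$ is its module of K\"ahler differentials.

\begin{definition}
A closed point $q\in\mathrm{Spec}\,A$ is {\it critical} for $w\in A$ if $dw$ is zero in $\Omega\otimes_Ak(q)$.
\end{definition}

A singular point need not be critical. For instance, no coordinate of a minimal embedding at a point is critical there.

\begin{theorem}\label{N}
Suppose that $g\in A$ vanishes at all critical points of $w$. Then $(gt)^N$ is a coboundary in $E_w(A)$ for some $N\geq1$. In particular, $g^N\in I_\infty(w)$.
\end{theorem}

The proof adapts the noetherian induction used for the tensor nilpotence theorem of Hopkins and Neeman \cite{Ho,Ne}; see also its extension by Matsui and Takahashi \cite{MT}.

\begin{proof}
We first treat the quotients of $A$ which are domains.

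\begin{lemma}\label{der}
Let $\p$ be a prime ideal with $g\notin\p$, and let $B=A/\p$. Then there is a derivation $X:A\to B$ with $X(w)\neq0$.
\end{lemma}

\begin{proof}
Suppose that $c\,dw=0$ in $\Omega\otimes_AB$ for some nonzero $c\in B$. The finitely generated domain $B$ has a maximal ideal which does not contain $cg$. The corresponding point is critical for $w$, and $g$ does not vanish there. This contradicts the hypothesis.

So $dw$ is not a torsion element of $\Omega\otimes_AB$, and some $B$-linear map from this module to the fraction field of $B$ is nonzero on $dw$. The module is finitely generated, so we can clear denominators. This gives the required derivation.
\end{proof}

Now suppose that the theorem fails. Choose an ideal $J$ which is maximal among those for which no power of $gt$ is a coboundary in $E_w(A/J)$. Clearly $g\notin J$.

The ideal $J$ is prime. Otherwise there are ideals $J_1,J_2\supsetneq J$ with $J_1J_2\subset J$. By maximality, some $(gt)^N$ is a coboundary in both $E_w(A/J_1)$ and $E_w(A/J_2)$. Then $(gt)^{2N}$ is a coboundary in $E_w(A/J)$ by Lemma~\ref{prod}, a contradiction.

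Put $B=A/J$. Lemma~\ref{der} gives a derivation $X:A\to B$ with $c=X(w)\neq0$. In $E_w(B)$ we have
$$
ct=-DX.
$$
By maximality, some $(gt)^N$ is a coboundary in $E_w(B/cB)$. Since $B$ is a domain, the sequence
$$
0\longrightarrow E_w(B)\xrightarrow{\ c\ }E_w(B)\longrightarrow E_w(B/cB)\longrightarrow0
$$
is exact. Hence $(gt)^N$ is cohomologous in $E_w(B)$ to $c\beta$ for some cocycle $\beta$. It follows that $(gt)^{N+1}$ is cohomologous to
$$
g\,(ct)\cup\beta=-D(gX\cup\beta).
$$
This contradicts the choice of $J$.
\end{proof}

\section{Formality}

\subsection{Formality of the Hochschild complex: affine case}

It remains to find a function for which the two ideals differ.

\begin{lemma}\label{w}
Let $k$ be algebraically closed, and let $A$ be a finitely generated $k$-algebra concentrated in degree zero. Let $\m$ be a maximal ideal at which $A$ is not regular. Then there is $w\in A$ such that

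(1) $I_1(w)\subset\m$;

(2) $w$ has finitely many critical points, and $\m$ is not one of them.
\end{lemma}

\begin{proof}
We first recall the classical fact that derivations of $A$ do not span $(\m/\m^2)^*$. Suppose that they do. Choose $x_1,\dots,x_e\in\m$ giving a basis of $\m/\m^2$, and derivations $X_i$ with $X_i(x_j)\equiv\delta_{ij}$ modulo $\m$. Each $X_i$ maps $\m^n$ into $\m^{n-1}$, so it induces a derivation of $\mathrm{gr}_\m A$. The surjection
$$
k[x_1,\dots,x_e]\longrightarrow\mathrm{gr}_\m A
$$
intertwines $\partial/\partial x_i$ with this derivation. Its kernel is therefore a proper ideal stable under all partial derivatives. In characteristic zero such an ideal is zero. So $A$ is regular at $\m$, a contradiction.

Consequently there is $w_0\in\m\setminus\m^2$ with $X(w_0)\in\m$ for all $X\in\Der(A)$. Every $w\in w_0+\m^2$ satisfies (1), and $\m$ is not critical for it.

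Embed $Y=\mathrm{Spec}\,A$ in an affine space with coordinates $y_1,\dots,y_n$, so that $\m$ is the origin. Let $P$ be the space of quadratic forms in the $y_i$. For a closed point $q\neq0$, the map
$$
P\longrightarrow\Omega\otimes k(q),\qquad Q\longmapsto dQ,
$$
is surjective. Indeed, if $y_i(q)\neq0$, then the differentials of $y_iy_1,\dots,y_iy_n$ span the cotangent space of the affine space at $q$.

Divide $Y\setminus\{0\}$ into finitely many irreducible locally closed subsets $S$, with their reduced structures, such that $\Omega|_S$ is locally free. Its rank $e_S$ is the embedding dimension of $Y$ at the closed points of $S$. Thus $e_S\geq\dim S$. By the surjectivity just proved,
$$
Z_S=\{(q,Q)\in S\times P:\ q\text{ is critical for }w_0+Q\}
$$
is an affine bundle over $S$, and
$$
\dim Z_S=\dim S+\dim P-e_S\leq\dim P.
$$
So for a general $Q\in P$ the fibres over $Q$ of all the maps $Z_S\to P$ are finite. Take $w=w_0+Q$.
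\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
If $A$ is smooth, then $\g(A)$ is formal by \cite{K,DTT}.

Suppose that $\g(A)$ is formal. The natural map of dg Lie algebras
$$
\g(A)\otimes_k\bar k\longrightarrow\g(A\otimes_k\bar k)
$$
is a quasi-isomorphism, because $A$ has a resolution by finitely generated free modules over the noetherian ring $A\otimes_kA$. Smoothness can be checked over $\bar k$. So we may assume that $k$ is algebraically closed.

If $A$ is not smooth, take $\m$ and $w$ as in Lemma~\ref{w}. By (2), there is $g\notin\m$ vanishing at all critical points of $w$. Theorem~\ref{N}, Proposition~\ref{equal} and (1) give
$$
g^N\in I_\infty(w)=I_1(w)\subset\m
$$
for some $N$. This is a contradiction.
\end{proof}

{\bf Example.} Let $A=k[x]/(x^2)$ and $w=x$. The derivation $A\to A/(x)$ sending $x$ to $1$ makes $t$ a coboundary in $E_w(A/(x))$. By Lemma~\ref{prod}, $t^2$ is a coboundary in $E_w(A)$. So $I_\infty(w)=A$, while $I_1(w)=(x)$.

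\subsection{Formality of the Hochschild complex: finite dimensional dg case}

Now let $A$ be a finite dimensional dg algebra with $A^0=k$, $A^1=0$ and $A^i=0$ for $i<0$. Let $H$ be its cohomology algebra, and let $\varepsilon$ denote the augmentation of $A$ or of $H$.

Two new features appear. The higher terms of $W'$ no longer vanish for reasons of degree. Also, a generator of odd degree gives an odd parameter, whose square is zero already in $R$. To control the first point we use the graded subspace
$$
H^\flat=\{h\in H^{>0}:\ \varepsilon X(h)=0\text{ for every homogeneous derivation }X\text{ of }H\}.
$$

\begin{lemma}\label{flat}
(1) The space $H^\flat$ contains all decomposable elements of $H^{>0}$ and all elements of positive even degree.

(2) There is a decomposition $H=\Lambda(b_1,\dots,b_s)\otimes H'$, with all $b_j$ of odd degree, such that $H'^{>0}\subset H^\flat$.
\end{lemma}

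The second statement is the familiar splitting of odd spheres in rational homotopy theory, compare \cite{Op}.

\begin{proof}
(1) The Leibniz rule gives the claim for decomposable elements. If $h$ has positive even degree and $h\notin H^\flat$, then $X(h)=1$ for some $X$. Choose the least $n$ with $h^n=0$. Then $0=X(h^n)=nh^{n-1}$, a contradiction.

(2) Suppose that $X(b)=1$ for a homogeneous $b$ of positive degree and a homogeneous derivation $X$. By (1), $b$ is odd. The derivation $bX$ is idempotent and has image $bH$. Its kernel $H_1$ is a subalgebra, and $H=H_1\oplus bH_1$. If $h\in H_1$ and $bh=0$, then applying $X$ gives $h=bX(h)=0$. So $H=\Lambda(b)\otimes H_1$.

Repeating this, we reach a factor $H'$ all of whose derivations take values in $H'^{>0}$. A derivation of $H$, restricted to $H'$ and followed by the projection $H\to H'$, is a derivation of $H'$. Hence $H'^{>0}\subset H^\flat$.
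\end{proof}

For a Hochschild cocycle $x\in C(A,A)$, the component $x_0$ is a cocycle of $A$. Its class $\bar x_0\in H$ depends only on the class of $x$. The next lemma replaces Proposition~\ref{equal}.

\begin{lemma}\label{unit}
Suppose that $\g(A)$ is formal. Let $W$ be a curvature whose parameters have degrees $\leq0$, and let $W'=\sum x^{(I)}t^I$ be as in Lemma~\ref{twist}. If $\bar x^{(I)}_0\in H^\flat$ for all $I$, then no nonzero element of $R$ is a coboundary in $E_W(A)$.
\end{lemma}

\begin{proof}
Let $x$ be a Hochschild cocycle of degree $|x|$. The component of the equation $\delta x=0$ with one argument says that $x_1$ commutes with the differential, since $x_0$ is central. The component with two arguments says that $x_1$ is a derivation up to homotopy. So $x_1$ induces a derivation $\bar x_1$ of $H$, of degree $|x|-1$.

Define $\varphi:HH^*(A)\to k$ by $\varphi(x)=\varepsilon(\bar x_0)$. By (\ref{br}),
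$$
\varphi([x,y])=\pm\varepsilon\bar x_1(\bar y_0)\pm\varepsilon\bar y_1(\bar x_0).
$$
The first term is zero if $|x|\geq2$, since $\bar x_1$ then raises degrees. The second is zero if $\bar x_0\in H^\flat$. Each $x^{(I)}$ has Hochschild degree $2-|t^I|\geq2$. Hence the $R$-linear extension of $\varphi$ vanishes on the image of $[W',-]$.

By Lemma~\ref{twist}, the $R$-linear map $\varphi\circ G_W$ therefore vanishes on all coboundaries of $E_W(A)$. It sends $1$ to an element of $1+R_+$, which is invertible. So it is injective on $R\cdot1$.
\end{proof}

\begin{theorem}\label{C}
Let $A$ be as above, and suppose that $\g(A)$ is formal.

I. If $\partial:A\to k$ is a derivation commuting with the differentials, then $\partial$ vanishes on all cocycles of even degree.

II. If the differential of $A$ is zero, then $A$ is an exterior algebra on generators of odd degree.
\end{theorem}

\begin{proof}
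I. Suppose that $\partial(a)=1$ for a cocycle $a$ of even degree, necessarily positive. We may take $\partial$ homogeneous. Let $W=at$, where $t$ has degree $2-|a|\leq0$. By (c), $t$ is a coboundary in $E_W(A/A^{>0})$. The ideal $A^{>0}$ is nilpotent, so by Lemma~\ref{prod} some $t^N$ is a coboundary in $E_W(A)$.

The parameter $t$ is even, so $t^N\neq0$ in $R$. All coefficients of $W'$ have positive even Hochschild degree, so Lemma~\ref{flat}(1) verifies the hypothesis of Lemma~\ref{unit}. This is a contradiction.

II. Here $A=H$. Write $A=\Lambda(b_1,\dots,b_s)\otimes H'$ as in Lemma~\ref{flat}, and suppose that $H'\neq k$. Let $a_1,\dots,a_r$ be a minimal homogeneous system of generators of $H'$, and let $J$ be the ideal which they generate in $A$. For each $i$ there is a derivation
$$
\partial_i:A\longrightarrow A/J=\Lambda(b_1,\dots,b_s),\qquad
\partial_i(a_l)=\delta_{il},\quad\partial_i(b_j)=0.
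$$
By part I applied to $\varepsilon\partial_i$, all $a_i$ have odd degree.

Thus $H'$ is a quotient of $\Lambda(a_1,\dots,a_r)$. It is a proper quotient, since otherwise $\partial/\partial a_1$ would contradict $a_1\in H^\flat$. Every nonzero ideal of an exterior algebra contains the product of all generators. Hence $a_1\cdots a_r=0$ in $H'$, and $J^r=0$.

Introduce parameters $t_i$ and $u_j$ of degrees $2-|a_i|$ and $2-|b_j|$. These degrees are odd and negative. Consider the curvature
$$
W(t,u)=\sum_ia_it_i+\sum_jb_ju_j.
$$
Let $\beta_j$ be the linear form on $H^{>0}$ which equals $1$ on $b_j$ and vanishes on the other generators and on decomposable elements. By Lemma~\ref{flat}, the common kernel of the $\beta_j$ lies in $H^\flat$.

Apply $\beta_j$ to the component of $W'(t,u)$ with no arguments. Since $G_1$ induces the identity on cohomology, the result has the form
$$
u_j+q_j(t,u),
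$$
where $q_j$ is homogeneous of degree $|u_j|$ and has only terms of order at least two. The equations $u_j+q_j(t,u)=0$ can be solved by iteration. This gives homogeneous solutions $u_j=p_j(t)$ without constant term. Put
$$
W=W(t,p(t)),\qquad R=\Lambda(t_1,\dots,t_r).
$$
Then $W'=W'(t,p(t))$, so $W$ satisfies the hypothesis of Lemma~\ref{unit}.

On the other hand, $\partial_i(W)=t_i$. By (c), each $t_i$ is a coboundary in $E_W(A/J)$. Since $J^r=0$, Lemma~\ref{prod} shows that $t_1\cdots t_r$ is a coboundary in $E_W(A)$. This element of $R$ is nonzero, which contradicts Lemma~\ref{unit}. So $H'=k$.
\end{proof}

\subsection{String topology}

\begin{proof}[Proof of Theorem~\ref{B}]
Quasi-isomorphic dg algebras have quasi-isomorphic Hochschild dg Lie algebras \cite{Ke}. We may therefore replace the de Rham algebra of $M$ by any model.

I. If $M$ is formal, take $A=H^*(M;\R)$ with zero differential. If $\g(A)$ is formal, then $A$ is an exterior algebra on odd generators by Theorem~\ref{C}.II. Conversely, such an algebra is the algebra of functions on a graded vector space, and all its Hochschild cochains are polydifferential operators. So $\g(A)$ is formal by the graded version of Kontsevich's theorem, proved by Cattaneo and Felder \cite{CF}.

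II. Let $(\Lambda V,d)$ be the minimal Sullivan model of $M$. The dual of the Hurewicz map sends the class of a cocycle to its linear part in $V$. So there is a cocycle $a$ of even degree $n$ with nonzero linear part. Choose a linear form on $V^n$ equal to $1$ on this linear part. Extend it by zero to the other generators, to the constants and to the decomposable elements. We obtain a derivation $\partial:\Lambda V\to\R$ with $\partial(a)=1$. It commutes with the differentials, because $d$ takes decomposable values.

Fix $N>\dim M$. Let $A$ be the quotient of $\Lambda V$ by all elements of degree greater than $N$ and by a complement to the cocycles in degree $N$. Then $A$ is a finite dimensional model of $M$ with $A^0=\R$ and $A^1=0$, and $\partial$ descends to $A$. By Theorem~\ref{C}.I, $\g(A)$ is not formal.
\end{proof}

\end{document}
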